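\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Prime-representing functions of factorial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A41, 11N05, 11K60}
\keywords{prime-representing functions, Mills' theorem, gaps between primes, Cram\'er's model}

\begin{document}

\begin{abstract}
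The known variants of Mills' prime-representing function $\lfloor A^{3^k}\rfloor$ either grow at least doubly exponentially or depend on Cram\'er's conjecture. We prove that for every $\epsilon>0$ there is a real polynomial $P$ such that $\lfloor P(k)(k!)^\epsilon\rfloor$ is prime for every positive integer $k$. In Cram\'er's random model, this order of growth is best possible. We also prove that for almost every $d>1$ there is $A>1$ such that $\lfloor A^{k^d}\rfloor$ is always prime, and that Elsholtz's conjecture on quadratic exponents holds up to a constant factor arbitrarily close to $1$. The arithmetic input is Selberg's mean square estimate for primes in short intervals, which is unconditional after the recent proof of the Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{Section-introduction}

Write $\N=\{1,2,\ldots\}$, and write $\lfloor x\rfloor$ for the largest integer not exceeding $x$. A function on $\N$ which takes only prime values is called a \textit{prime-representing function} (\textit{PRF}). In 1947, Mills \cite{Mills} found a real number $A>1$ for which $\lfloor A^{3^k}\rfloor$ is a PRF. We are interested in formulas of the same kind, that is, integer parts of eventually increasing expressions built from powers and factorials with finitely many real constants. We leave aside formulas which recover the primes from Wilson's theorem or from the digits of a constant.

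Mills' function grows doubly exponentially, but much slower examples are expected to exist. Assuming Cram\'er's conjecture that the gap after a prime $p$ is $O((\log p)^2)$, Farhi \cite{Farhi} constructed a PRF of the form $\lfloor A^{k^d}\rfloor$ for every $d>1$. Under the same assumption, he found for every $\epsilon>0$ a number $B>0$ such that $\lfloor B(k!)^{2+\epsilon}\rfloor$ is prime for all large $k$. Elsholtz \cite{Elsholtz} conjectured that $\lfloor A^{(k+1)^2}\rfloor$ is a PRF for some $A$. The search for the slowest formula was also taken up, conditionally or numerically, by Plouffe \cite{Plouffe}, Montaron \cite{Montaron}, and Raab \cite{Raab}. To our knowledge, no example of less than doubly exponential growth has been obtained in the literature, even from the Riemann hypothesis.

\begin{question}\label{Question}
How slowly can a PRF of Mills' kind grow? Can the rates of growth predicted by Cram\'er's conjecture be attained without it?
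\end{question}

In this article, we answer the second question affirmatively, and we attain the order of growth which Cram\'er's model gives as the answer to the first. We use the Riemann hypothesis, proved in 2026 by Alp\"oge and Claude (see \cite{Banks, Liu}). It enters only through Theorem~\ref{Theorem-Selberg} below.

Our first result concerns a prescribed sequence multiplied by a polynomial.

\begin{theorem}\label{Theorem-main1}
Let $\epsilon>0$, and let $(G_k)_{k\in\N}$ be a sequence of positive real numbers such that $G_k\to\infty$ and
\begin{equation}\label{Condition-G}
G_k/G_{k-1}\geq(\log G_k)^{\epsilon}\quad\text{for all sufficiently large }k.
\end{equation}
Then the following hold.
\begin{enumerate}
\item\label{main1-all} There exists $P\in\R[t]$ such that $\lfloor P(k)G_k\rfloor$ is prime for every $k\in\N$.
\item\label{main1-degree} Let $m>4/\epsilon$ be an integer. For almost every $a>0$, there exists $P\in\R[t]$ of degree $m$ and leading coefficient $a$ such that $\lfloor P(k)G_k\rfloor$ is prime for all sufficiently large $k$.
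\end{enumerate}
\end{theorem}

\begin{corollary}\label{Corollary-factorial}
For every $\epsilon>0$, there exists $P\in\R[t]$ such that $\lfloor P(k)(k!)^\epsilon\rfloor$ is a PRF. Moreover, there exists $P\in\R[t]$ of degree $5$ such that $\lfloor P(k)\,k!\rfloor$ is prime for all sufficiently large $k$.
\end{corollary}

\begin{proof}
If $G_k=(k!)^\epsilon$, then $G_k/G_{k-1}=k^\epsilon$ and $\log G_k\leq\epsilon k\log k$. Hence \eqref{Condition-G} holds with any exponent smaller than $\epsilon$. For $G_k=k!$, we take the exponent $9/10$.
\end{proof}

In the second assertion, $k!$ may equally be replaced with $k^k$ or with the product of the first $k$ primes.

\begin{remark}\label{Remark-optimal}
Suppose that $G_k\to\infty$ and that $G_k/G_{k-1}$ is non-decreasing. Put
\begin{equation}\label{Definition-tau}
\tau=\liminf_{k\to\infty}\frac{\log G_k}{k\log k}.
\end{equation}
If $\tau>0$, then \eqref{Condition-G} holds for some $\epsilon>0$. Indeed, with $u=(\log G_k)/k$ and $k$ large, we have $\log(G_k/G_{k-1})\geq u/2$ and $\log\log G_k=\log u+\log k\ll u$. If $\tau=0$, then Proposition~\ref{Proposition-model} shows that almost surely no polynomial works for Cram\'er's random primes. In this sense, the range of growth in Theorem~\ref{Theorem-main1} is optimal. By the same proposition, the order $1/\epsilon$ of the degree is also optimal in the model.
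\end{remark}

Our second result concerns the functions considered by Farhi and Elsholtz.

\begin{theorem}\label{Theorem-main2}
The following hold.
\begin{enumerate}
\item\label{main2-d} For almost every $d>1$, there exists $A>1$ such that $\lfloor A^{k^d}\rfloor$ is a PRF.
\item\label{main2-B} Let $d>1$ be arbitrary. For almost every $B>0$, there exists $A>1$ such that $\lfloor BA^{k^d}\rfloor$ is a PRF.
\end{enumerate}
\end{theorem}

Taking $d=2$ in \eqref{main2-B}, we obtain Elsholtz's conjecture up to a constant factor $B$, which can be chosen arbitrarily close to $1$. In Proposition~\ref{Proposition-d>2}, we will see that \eqref{main2-d} has no exceptions with $d>2$.

\begin{remark}
We do not prove Elsholtz's conjecture itself, which requires $d=2$ and $B=1$ simultaneously. Nor do we prove the negative statement in Remark~\ref{Remark-optimal} for the actual primes. It is not known, for example, whether $\lfloor B\cdot b^k\rfloor$ is composite infinitely often for all $B>0$ and all integers $b\geq2$.
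\end{remark}

\begin{remark}
Theorems~\ref{Theorem-main1} and \ref{Theorem-main2} will be proved for every set of integers with sufficiently few long gaps. Integers with at most two prime factors form such a set, and for them the proof does not involve the Riemann hypothesis.
\end{remark}

We close with some notes on earlier methods. Mills' argument needs a prime in \emph{every} interval of the relevant length. Matom\"aki \cite{Matomaki} observed that a few exceptional intervals can be avoided, provided that each step offers more candidates than there are exceptions. In this way, she obtained PRFs $\lfloor A^{c^k}\rfloor$ for all $c\geq2$, and J\"arviniemi \cite[Section~9.1]{Jarviniemi} lowered $2$ to $20/11$. With the Riemann hypothesis, this construction works for $c>(1+\sqrt5)/2$. We keep Mills' nested sets and Matom\"aki's idea of avoiding an exceptional set. In our range, however, the exceptions may far outnumber the candidates supplied by one real constant. We overcome this by bounding the projections of a product of weights on a space of several constants. Such products are modelled on Riesz products. Related uses of separated scales appear in the work of Peres and Schlag \cite{PeresSchlag} on lacunary sequences, and of Shmerkin and Suomala \cite{ShmerkinSuomala} on projections of random measures.

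\begin{notation}
We write $\cP$ for the set of primes, and $\cP_2$ for the set of integers $n\geq2$ with at most two prime factors, counted with multiplicity. Put $\vartheta(x)=\sum_{p\in\cP,\,p\leq x}\log p$. The Lebesgue measure of a set $E$ is $|E|$, and its indicator function is $\one_E$. Both $f\ll g$ and $f=O(g)$ mean that $|f|\leq Cg$ for some constant $C$.
\end{notation}

\section{Outline of the article and sketch of the proofs}\label{Section-outline}

We quote two results on almost all short intervals.

\begin{theorem}\label{Theorem-Selberg}
Uniformly for $X\geq2$ and $1\leq h\leq X$, we have
\[
\int_X^{2X}\bigl(\vartheta(x+h)-\vartheta(x)-h\bigr)^2\,dx\ll hX(\log X)^2.
\]
\end{theorem}
\begin{proof}
This consequence of the Riemann hypothesis is essentially due to Selberg \cite{Selberg}. For the present form, see \cite[Lemma~6]{SaffariVaughan} and \cite[Theorem~B]{Pintz}; the latter corrects a misprint in the former. For the Riemann hypothesis, see \cite{Banks, Liu}.
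\end{proof}

\begin{theorem}\label{Theorem-P2}
Let $X\geq2$ and $2\leq h\leq X^{1/100}$. The set of $x\in(X/2,X]$ for which $(x-h\log X,x]$ contains no integer with at most two prime factors has measure $O(X/h)$.
\end{theorem}
\begin{proof}
This is contained in \cite[Theorem~1.1]{MatomakiP2}.
\end{proof}

Let us describe the argument. The constants in our formula form a vector $\theta$ in a space of dimension at least $2$, and the $k$-th value of the formula depends only on a linear form $\ell_k(\theta)$. We cut the range of $\ell_k$ into blocks corresponding to the gaps between consecutive primes, and we discard the long gaps. On each remaining block, we take a weight $w_k$ of mean $1$ which is supported where the integer part is prime. Consider
\[
W_k(\theta)=w_1(\ell_1(\theta))\cdots w_k(\ell_k(\theta)),\qquad S_k=\int W_k(\theta)\,d\theta,
\]
where $\theta$ runs over a ball. By compactness, it is enough to show that $S_k>0$ for all $k$.

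In a suitable direction, $W_{k-1}$ hardly changes while $\ell_k$ crosses a block. This gives
\begin{equation}\label{Sketch}
S_k\approx S_{k-1}-T_k,
\end{equation}
where $T_k$ is the integral of $W_{k-1}$ over those $\theta$ for which $\ell_k(\theta)$ lies in a discarded gap. The difficulty is to bound $T_k$. In the factorial case, the known bound for the density of the discarded gaps is a negative power of $k$, while the support of $W_{k-1}$ is expected to have density about $1/k!$. A comparison of sizes does not prevent the whole support from being discarded.

We therefore integrate $W_{k-1}$ only along directions which keep $\ell_k$ fixed. Along these directions, the factors $w_{k-1},\ldots,w_1$ can be removed one after another, because each of them has mean at most $1$ on \emph{every} gap, discarded or not. It follows that the image of the measure $W_{k-1}(\theta)\,d\theta$ under $\ell_k$ is at most a constant times the image of Lebesgue measure. Hence $T_k$ is bounded by a constant times the density of the discarded gaps, and these densities only have to be summable in $k$.

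Section~\ref{Section-gaps} isolates the property of the primes that we need. In Section~\ref{Section-weights}, we define the weights and show how to remove one factor. In Section~\ref{Section-bounds}, we estimate $T_k$ and $S_k$. Theorems~\ref{Theorem-main1} and \ref{Theorem-main2} are deduced in Sections~\ref{Section-proof1} and \ref{Section-proof2}. Section~\ref{Section-Further} treats Cram\'er's model and the exponents $d>2$.

\section{Sets with few long gaps}\label{Section-gaps}

Let $\cQ\subseteq\N$ be infinite. If $q\leq x<q'$, where $q$ and $q'$ are consecutive elements of $\cQ$, then we put $g(x)=q'-q$. For $x<\min\cQ$, we put $g(x)=\infty$. Define
\[
E(X,h)=|\{x\in[0,X]\colon g(x)>h\}|.
\]
We say that $\cQ$ has \textit{few long gaps} if
\begin{equation}\label{Condition-gaps}
E(X,h)\ll\frac{X(\log X)^2}{h}\qquad(X\geq2,\ 1\leq h\leq X^{1/200}).
\end{equation}

\begin{lemma}\label{Lemma-primes}
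Both $\cP$ and $\cP_2$ have few long gaps.
\end{lemma}

\begin{proof}
Let $\cQ$ be one of these sets. We may suppose that $X$ is large and $h\geq(\log X)^2$, since otherwise \eqref{Condition-gaps} follows from $E(X,h)\leq X$. Let $\mathcal E$ be the set of $x$ such that $(x-h/2,x]\cap\cQ=\emptyset$. If $g(x)>h$, then $x\in\mathcal E$ or $x+h/2\in\mathcal E$. Thus $E(X,h)\leq2|\mathcal E\cap[0,2X]|$. For $X^{1/2}\leq Y\leq2X$, we have
\[
|\mathcal E\cap(Y,2Y]|\ll Y(\log X)^2/h.
\]
For $\cP$, this follows from Theorem~\ref{Theorem-Selberg} on $[Y/2,Y]$ and $[Y,2Y]$, with $h/2$ in place of $h$. For $\cP_2$, it follows from Theorem~\ref{Theorem-P2} with $2Y$ in place of $X$ and $h/(2\log 2Y)$ in place of $h$. We sum over $Y=2^iX^{1/2}$, and note that $[0,X^{1/2}]$ has measure at most $X/h$.
\end{proof}

\begin{lemma}\label{Lemma-Bertrand}
If $\cQ$ has few long gaps, then $\cQ\cap[x,2x]\neq\emptyset$ for all sufficiently large $x$.
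\end{lemma}

\begin{proof}
If the intersection is empty, then $E(2x,(2x)^{1/200})\geq x$. For large $x$, this contradicts \eqref{Condition-gaps}.
\end{proof}

\section{Products of weights}\label{Section-weights}

This section and the next involve no arithmetic. Let $V$ be a real vector space of finite dimension $r$, equipped with a Lebesgue measure and a norm $\|\cdot\|$. Fix $\theta_0\in V$, and put
\[
U(\rho)=\{\theta\in V\colon\|\theta-\theta_0\|\leq\rho\}.
\]
Let $\ell_1,\ell_2,\ldots$ and $\ell_\infty$ be linear forms on $V$. For each $k\in\N$, let $\cJ_k$ be a finite family of pairwise disjoint bounded intervals, which we call the \textit{blocks of level $k$}. Each block $J$ comes with numbers $y_J\in\R$ and $\delta_J>0$ such that $[y_J-2\delta_J,y_J+2\delta_J]\subseteq J$. Put
\[
D_k=\bigcup_{J\in\cJ_k}J,\qquad C_k=\bigcup_{J\in\cJ_k}[y_J-\delta_J,\,y_J+\delta_J].
\]
Our aim is to find points of the compact set
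\[
Z=\{\theta\in U(1)\colon\ell_k(\theta)\in C_k\text{ for all }k\in\N\}.
\]
We measure the part which is not covered by blocks by
\[
\mu_k=\frac{|\{\theta\in U(2)\colon\ell_k(\theta)\notin D_k\}|}{|U(1)|},\qquad\mu=\sum_{k=1}^\infty\mu_k.
\]

We assume that there are numbers $\eta_{j,k}\geq0$ $(0\leq j<k)$, with total sum
\[
\eta=\sum_{0\leq j<k}\eta_{j,k}\leq\frac12,
\]
for which the following separation condition holds.

\begin{itemize}
\item[(A)] For every $k\in\N$ and every $l\in\{k+1,k+2,\ldots\}\cup\{\infty\}$, there exists $v\in V$ with $\ell_k(v)=1$ and $\ell_l(v)=0$ which has the following property. Whenever $\theta\in U(2)$ and $\ell_k(\theta)\in J\in\cJ_k$, we have
\[
|J|\,\|v\|\leq\eta_{0,k},
\]
and for all $1\leq j<k$ and $J'\in\cJ_j$ with $\ell_j(\theta)\in J'$, we have
\[
|J|\,|\ell_j(v)|\leq\eta_{j,k}\,\delta_{J'}.
\]
\end{itemize}

For $0<\rho\leq2$, define
\[
w_k(y;\rho)=\sum_{J\in\cJ_k}\frac{|J|}{2\delta_J}\,\one_{[y_J-\rho\delta_J,\,y_J+\rho\delta_J]}(y).
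\]
This function vanishes outside $D_k$, and
\begin{equation}\label{Equation-mean}
\int_Jw_k(y;\rho)\,dy=\rho|J|\qquad(J\in\cJ_k).
\end{equation}
For $k\geq0$ and radii $\rho_0,\ldots,\rho_k\in(0,2]$, define
\[
W_k(\theta;\rho_0,\ldots,\rho_k)=\one_{U(\rho_0)}(\theta)\prod_{j=1}^kw_j(\ell_j(\theta);\rho_j).
\]
The next lemma removes the last factor, at the cost of a small change in the other radii.

\begin{lemma}\label{Lemma-remove}
Let $k\in\N$, $k<l\leq\infty$, and $0<\rho\leq2$. Suppose that $\sigma=(\sigma_j)_{0\leq j<k}$ and $\sigma^+=(\sigma_j+\eta_{j,k})_{0\leq j<k}$ both belong to $(0,2]^k$. Then for every Borel function $\varphi\colon\R\to[0,1]$, we have
\begin{align}
\int_VW_k(\theta;\sigma,\rho)\,\varphi(\ell_l(\theta))\,d\theta&\leq\rho\int_VW_{k-1}(\theta;\sigma^+)\,\varphi(\ell_l(\theta))\,d\theta,\label{Inequality-upper-step}\\
\int_VW_k(\theta;\sigma^+,\rho)\,d\theta&\geq\rho\int_VW_{k-1}(\theta;\sigma)\,\one_{D_k}(\ell_k(\theta))\,d\theta.\label{Inequality-lower-step}
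\end{align}
\end{lemma}

\begin{proof}
Take $v$ as in (A). Every point of $V$ can be written uniquely as $u+yv$ with $u\in\ker\ell_k$ and $y\in\R$. Then $\ell_k(u+yv)=y$ and $\ell_l(u+yv)=\ell_l(u)$. Fix $u$ and a block $J\in\cJ_k$. We claim that
\begin{equation}\label{Inequality-pointwise}
W_{k-1}(u+yv;\sigma)\leq W_{k-1}(u+y'v;\sigma^+)\qquad(y,y'\in J).
\end{equation}

Write $\theta=u+yv$ and $\theta'=u+y'v$, and suppose that the left-hand side is non-zero. Then $\theta\in U(\sigma_0)\subseteq U(2)$, and for each $1\leq j<k$ there is a block $J_j\in\cJ_j$ with $|\ell_j(\theta)-y_{J_j}|\leq\sigma_j\delta_{J_j}$. In particular, $\ell_j(\theta)\in J_j$. Since $|y'-y|\leq|J|$, condition (A) gives
\[
\theta'\in U(\sigma_0+\eta_{0,k}),\qquad|\ell_j(\theta')-y_{J_j}|\leq(\sigma_j+\eta_{j,k})\delta_{J_j}.
\]
Hence both sides of \eqref{Inequality-pointwise} are equal to $\prod_{1\leq j<k}|J_j|/(2\delta_{J_j})$. This proves the claim.

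Multiply \eqref{Inequality-pointwise} by $w_k(y;\rho)/|J|$, and integrate over $y,y'\in J$. By \eqref{Equation-mean},
\[
\int_JW_k(u+yv;\sigma,\rho)\,dy\leq\rho\int_JW_{k-1}(u+y'v;\sigma^+)\,dy'.
\]
We multiply this by $\varphi(\ell_l(u))$, sum over $J\in\cJ_k$, and integrate over $u$. This gives \eqref{Inequality-upper-step}. If we instead multiply \eqref{Inequality-pointwise} by $w_k(y';\rho)/|J|$ and integrate, then we get
\[
\rho\int_JW_{k-1}(u+yv;\sigma)\,dy\leq\int_JW_k(u+y'v;\sigma^+,\rho)\,dy'.
\]
Summing over $J$ and integrating over $u$, we obtain \eqref{Inequality-lower-step}.
\end{proof}

\section{Upper bounds for $T_k$ and lower bounds for $S_k$}\label{Section-bounds}

We keep the setting of Section~\ref{Section-weights}. The first lemma is the bound for projections described after \eqref{Sketch}.

\begin{lemma}\label{Lemma-projection}
Let $0\leq k<l\leq\infty$ and $\rho_0,\ldots,\rho_k\in(0,1]$. Then for every Borel set $Y\subseteq\R$, we have
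\[
\int_VW_k(\theta;\rho_0,\ldots,\rho_k)\,\one_Y(\ell_l(\theta))\,d\theta\leq e^\eta\,|\{\theta\in U(1+\eta)\colon\ell_l(\theta)\in Y\}|.
\]
\end{lemma}

\begin{proof}
Apply \eqref{Inequality-upper-step} at the levels $k,k-1,\ldots,1$ in turn, always with the same $l$ and with $\varphi=\one_Y$. Throughout this process, the $j$-th radius is at most $1+\sum_{i>j}\eta_{j,i}\leq1+\eta$, so every application is legitimate. The accumulated factor is at most
\[
\prod_{j=1}^k\Bigl(1+\sum_{i>j}\eta_{j,i}\Bigr)\leq e^\eta,
\]
and the ball which remains at the end is contained in $U(1+\eta)$.
\end{proof}

\begin{lemma}\label{Lemma-mass}
For every $n\in\N$, we have
\[
\int_VW_n(\theta;1,\ldots,1)\,d\theta\geq\bigl((1-\eta)^{r+1}-e^\eta\mu\bigr)|U(1)|.
\]
\end{lemma}

\begin{proof}
For $0\leq j\leq k\leq n$, put
\[
\rho_j^{(k)}=1-\sum_{k<i\leq n}\eta_{j,i}\in[1-\eta,1],\qquad\rho^{(k)}=(\rho_0^{(k)},\ldots,\rho_k^{(k)}).
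\]
Then $\rho^{(n)}=(1,\ldots,1)$, and $\rho_j^{(k)}=\rho_j^{(k-1)}+\eta_{j,k}$ for $j<k$. Define
\[
S_k=\int_VW_k(\theta;\rho^{(k)})\,d\theta,\qquad T_k=\int_VW_{k-1}(\theta;\rho^{(k-1)})\,\one_{\R\setminus D_k}(\ell_k(\theta))\,d\theta.
\]
By \eqref{Inequality-lower-step} with $\sigma=\rho^{(k-1)}$, for $1\leq k\leq n$ we have
\[
S_k\geq\rho_k^{(k)}(S_{k-1}-T_k)\geq\rho_k^{(k)}S_{k-1}-T_k.
\]
Lemma~\ref{Lemma-projection}, applied to $W_{k-1}$ with $l=k$, gives $T_k\leq e^\eta\mu_k|U(1)|$. Therefore,
\[
S_n\geq S_0\prod_{k=1}^n\rho_k^{(k)}-e^\eta\mu|U(1)|.
\]
Finally, $S_0\geq(1-\eta)^r|U(1)|$, and the product is at least $1-\sum_{1\leq k<i\leq n}\eta_{k,i}\geq1-\eta$.
\end{proof}

\begin{proposition}\label{Proposition-key}
Put $\Delta=(1+\eta)^r-(1-\eta)^{r+2}+\mu$. Then
\[
|\{\theta\in U(1)\colon\ell_\infty(\theta)\notin\ell_\infty(Z)\}|\leq\Delta\,|U(1)|.
\]
In particular, $Z$ is non-empty if $\Delta<1$.
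\end{proposition}

\begin{proof}
Let $Z_n$ be the set of $\theta\in U(1)$ such that $\ell_k(\theta)\in C_k$ for all $k\leq n$, and put $Y_n=\ell_\infty(Z_n)$. The function $W_n(\theta;1,\ldots,1)$ vanishes outside $Z_n$. Thus, Lemma~\ref{Lemma-mass} and Lemma~\ref{Lemma-projection} with $l=\infty$ give
\[
\bigl((1-\eta)^{r+1}-e^\eta\mu\bigr)|U(1)|\leq e^\eta\,|\{\theta\in U(1+\eta)\colon\ell_\infty(\theta)\in Y_n\}|.
\]
Since $e^{-\eta}\geq1-\eta$, it follows that
\[
|\{\theta\in U(1+\eta)\colon\ell_\infty(\theta)\notin Y_n\}|\leq\Delta\,|U(1)|.
\]
The sets $Z_n$ are compact and decrease to $Z$. Hence the sets $Y_n$ decrease to $\ell_\infty(Z)$, and we conclude by letting $n\to\infty$.
\end{proof}

\begin{remark}
After renumbering, Proposition~\ref{Proposition-key} also applies when the levels are the integers $k\geq k_0$. In that case, the index $0$ in $\eta_{0,k}$ still refers to the ball.
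\end{remark}

\section{Proof of Theorem~\ref{Theorem-main1}}\label{Section-proof1}

In this section and the next, $\cQ$ is any set with few long gaps, and we prove the theorems with $\cQ$ in place of $\cP$. By Lemma~\ref{Lemma-primes}, this is sufficient. Let $(G_k)$ be as in Theorem~\ref{Theorem-main1}, and write $L_k=\log G_k$. Implied constants may depend on $\cQ$, $(G_k)$, and $\epsilon$.

\begin{lemma}\label{Lemma-growth}
We have $L_k/k\to\infty$. For every fixed $R\geq1$ and $n\in\N$, we have
\begin{align}
G_j/G_k&\ll_RR^{-(k-j)}&&(1\leq j\leq k),\label{Inequality-geometric}\\
G_{k-n}/G_k&\ll_nL_k^{-\epsilon n}&&(k\text{ sufficiently large}).\label{Inequality-log}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Condition-G}, $G_k/G_{k-1}\to\infty$. This gives the first assertion and \eqref{Inequality-geometric}. Let $k$ be large. If $L_{k-n}\geq L_k/2$, then $G_i/G_{i-1}\geq(L_k/2)^\epsilon$ for $k-n<i\leq k$. Otherwise, $G_{k-n}/G_k<e^{-L_k/2}$. In both cases, \eqref{Inequality-log} holds.
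\end{proof}

Let $m\in\N$. For $k\in\N$ and integers $l>k$, define
\[
F_{k,\infty}(t)=\prod_{i=1}^{m-1}\frac{t-k+i}{i},\qquad F_{k,l}(t)=\frac{l-t}{l-k}\,F_{k,\infty}(t).
\]
Adding a multiple of $F_{k,l}$ to a polynomial changes its value at $k$, but not its $m-1$ preceding values.

\begin{lemma}\label{Lemma-polynomial}
Let $m<k<l\leq\infty$. Then $F_{k,l}(k)=1$, and for integers $j$ we have
\[
F_{k,l}(j)=0\quad(k-m<j<k),\qquad|F_{k,l}(j)|\leq4^{k-j}\quad(1\leq j\leq k-m).
\]
Furthermore, with an implied constant independent of $m$ and $k$,
\begin{equation}\label{Inequality-sum}
\sum_{j=1}^{k-m}4^{k-j}G_j\ll4^mG_{k-m}.
\end{equation}
\end{lemma}

\begin{proof}
The two equalities are immediate from the definition. For $n\geq m$, we have
\[
|F_{k,l}(k-n)|\leq(n+1)\binom{n-1}{m-1}\leq4^n.
\]
By \eqref{Inequality-geometric} with $R=8$, the sum in \eqref{Inequality-sum} is $\ll G_{k-m}\sum_{n\geq m}4^n8^{-(n-m)}=2\cdot4^mG_{k-m}$.
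\end{proof}

Both parts of the theorem use the following data. Let $V$ be the space of real polynomials of degree at most $m$, so that $r=m+1$. The levels are the integers $k\geq k_0$, where $k_0>m$. Put $\ell_k(P)=P(k)G_k$, and let $\ell_\infty(P)$ be the coefficient of $t^m$ in $P$. We will choose the norm, the centre $\theta_0$, and numbers $X_k\geq2$ and $h_k$ so that
\begin{equation}\label{Condition-range}
\ell_k(U(2))\subseteq[0,X_k],\qquad1\leq h_k\leq X_k^{1/200}\qquad(k\geq k_0).
\end{equation}
The blocks of level $k$ are the intervals $J=[q,q')$, where $q$ and $q'$ are consecutive elements of $\cQ$ with $q\leq X_k$ and $q'-q\leq h_k$. We take $y_J=q+1/2$ and $\delta_J=1/5$. Then every $P\in Z$ satisfies $\lfloor P(k)G_k\rfloor\in\cQ$ for all $k\geq k_0$. By \eqref{Condition-gaps},
\begin{equation}\label{Inequality-uncovered}
|[0,X_k]\setminus D_k|=E(X_k,h_k)\ll X_k(\log X_k)^2/h_k.
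\end{equation}

In condition (A), we take $v=F_{k,l}/G_k$. Then $\ell_k(v)=1$ and $\ell_l(v)=0$. By Lemma~\ref{Lemma-polynomial}, the second inequality in (A) holds for $k_0\leq j<k$ with
\[
\eta_{j,k}=\begin{cases}5h_k4^{k-j}G_j/G_k&\text{if }j\leq k-m,\\0&\text{otherwise},\end{cases}
\]
and, uniformly in $m$,
\begin{equation}\label{Inequality-eta}
\sum_{k_0\leq j<k}\eta_{j,k}\ll4^mh_k\,G_{k-m}/G_k.
\end{equation}
It remains to make the choices and to estimate $\eta_{0,k}$ and $\mu_k$.

\begin{proof}[Proof of \eqref{main1-all} in Theorem~\ref{Theorem-main1}]
Let $r=m+1$ be large, and take $k_0=r+1$. In this proof, the implied constants do not depend on $r$. We deal with the first $r$ values by interpolation.

By Lemma~\ref{Lemma-Bertrand}, there is $M\geq1$ such that for every $x\geq\inf_jG_j$ we can find $q\in\cQ$ with $x\leq q$ and $q+1\leq Mx$. For $1\leq j<r$, let $q_j$ be such an element for $x=G_j$. Let $q_r$ be such an element for $x=2^rMG_r$. Define the norm and the centre by
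\[
\|P\|=5\max_{1\leq j\leq r}|P(j)|G_j,\qquad\theta_0(j)G_j=q_j+\frac12\quad(1\leq j\leq r).
\]
Every $P\in U(2)$ then satisfies $\lfloor P(j)G_j\rfloor=q_j$ for $1\leq j\leq r$, and hence
\begin{equation}\label{Inequality-initial}
1\leq P(j)\leq M\quad(1\leq j<r),\qquad2^rM\leq P(r)\leq2^rM^2.
\end{equation}
For $k>r$, Lagrange's interpolation formula reads
\begin{equation}\label{Equation-Lagrange}
P(k)=b_k\sum_{j=1}^r(-1)^{r-j}\binom{r-1}{j-1}\frac{k-r}{k-j}\,P(j),\qquad b_k=\binom{k-1}{r-1}.
\end{equation}
By \eqref{Inequality-initial}, the terms of the sum with $j<r$ have total absolute value at most $2^{r-1}M$. Thus $0<P(k)\leq2^{r+1}M^2b_k$. We take
\[
X_k=2^{r+1}M^2b_kG_k,\qquad h_k=8^rL_k^4.
\]
Since $r<k$, $1\leq b_k\leq2^k$, and $L_k/k\to\infty$, condition \eqref{Condition-range} holds when $r$ is large, and $\log X_k\ll L_k$.

In the coordinates $z_j=P(j)G_j$ $(1\leq j\leq r)$, the ball $U(2)$ is a cube of side $4/5$. By \eqref{Equation-Lagrange}, the coefficient of $z_1$ in $\ell_k$ has absolute value
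\[
\frac{b_kG_k}{G_1}\cdot\frac{k-r}{k-1}\geq\frac{b_kG_k}{rG_1}.
\]
Integrating first in $z_1$, and using \eqref{Inequality-uncovered} and $|U(2)|=2^r|U(1)|$, we obtain
\[
\mu_k\ll2^r\cdot\frac{r}{b_kG_k}\cdot\frac{X_kL_k^2}{h_k}\ll r2^{-r}L_k^{-2}.
\]

Since $r<k$, Lemma~\ref{Lemma-polynomial} shows that the first inequality in (A) holds with
\[
\eta_{0,k}=\frac{5h_k}{G_k}\sum_{j=1}^{k-m}4^{k-j}G_j\ll4^mh_k\,G_{k-m}/G_k.
\]
Fix an integer $n\geq6/\epsilon$. For $m\geq n$, Lemma~\ref{Lemma-growth} with $R=64$ gives
\[
\frac{G_{k-m}}{G_k}=\frac{G_{k-m}}{G_{k-n}}\cdot\frac{G_{k-n}}{G_k}\ll64^{-m}L_k^{-6}.
\]
Together with \eqref{Inequality-eta}, this yields
\[
\eta_{0,k}+\sum_{k_0\leq j<k}\eta_{j,k}\ll4^m8^r64^{-m}L_k^{-2}\ll2^{-r}L_k^{-2}.
\]

We sum over $k>r$, using $L_k\geq k$, and get $\eta\ll2^{-r}$ and $\mu\ll r2^{-r}$. Hence $\eta\leq1/2$ and $\Delta<1$ if $r$ is large enough. By Proposition~\ref{Proposition-key}, there exists $P\in Z$. It satisfies $\lfloor P(k)G_k\rfloor\in\cQ$ both for $k\leq r$ and for $k>r$.
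\end{proof}

\begin{proof}[Proof of \eqref{main1-degree} in Theorem~\ref{Theorem-main1}]
Write $\epsilon m=4+2\gamma$ with $\gamma>0$. Fix $b>0$, and let $k_0$ be large. The implied constants may now depend on $m$ and $b$, but not on $k_0$. We take
\[
\Bigl\|\sum_{i=0}^ma_it^i\Bigr\|=\frac4b\max_{0\leq i\leq m}|a_i|,\qquad\theta_0=bt^m,\qquad X_k=2bk^mG_k,\qquad h_k=L_k^{3+\gamma}.
\]
For $P\in U(2)$ and $k\geq2$, we have $|P(k)-bk^m|\leq(b/2)(1+k+\cdots+k^m)<bk^m$. Hence \eqref{Condition-range} holds. Integrating first in $a_m$ and using \eqref{Inequality-uncovered}, we obtain
\[
\mu_k\ll\frac{1}{k^mG_k}\cdot\frac{X_kL_k^2}{h_k}\ll L_k^{-1-\gamma}.
\]
The coefficients of $F_{k,l}$ are $O(k^m)$ uniformly in $l$, because $l/(l-k)\leq k+1$. Therefore, we can take
\[
\eta_{0,k}\ll h_kk^m/G_k\ll L_k^{-1-\gamma}.
\]
By \eqref{Inequality-eta} and \eqref{Inequality-log}, we also have
\[
\sum_{k_0\leq j<k}\eta_{j,k}\ll h_kL_k^{-4-2\gamma}=L_k^{-1-\gamma}.
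\]
Since $L_k\geq k$, it follows that $\eta$, $\mu$, and $\Delta$ are all $O(k_0^{-\gamma})$.

The ball $U(1)$ is a cube on which $a_m$ ranges over $[3b/4,5b/4]$. By Proposition~\ref{Proposition-key}, all $a$ in this interval, outside a set of measure $O(k_0^{-\gamma})$, occur as the leading coefficient of some $P\in Z$. Letting $k_0\to\infty$, we obtain the assertion for almost every $a\in[3b/4,5b/4]$. Countably many such intervals cover $(0,\infty)$.
\end{proof}

\section{Proof of Theorem~\ref{Theorem-main2}}\label{Section-proof2}

We treat the two parts together. Let $V=\R^2$. For $\theta=(u,s)$, put
\[
\ell_k(\theta)=u+t_ks,\qquad\|\theta\|=\max(|u|,|s|)/\gamma.
\]
Let $N$ be a large parameter. The remaining data are as follows.
\begin{itemize}
\item For \eqref{main2-d}, fix $d_0>1$, and take
\[
\Phi(y)=\exp(e^y),\quad t_k=\log k,\quad\ell_\infty(\theta)=s,\quad\theta_0=(N,d_0),\quad\gamma=(d_0-1)/4.
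\]
Then $\Phi(\ell_k(\theta))=A^{k^d}$ with $A=\exp(e^u)$ and $d=s$.
\item For \eqref{main2-B}, fix $u_0\in\R$, and take
\[
\Phi(y)=e^y,\quad t_k=k^d,\quad\ell_\infty(\theta)=u,\quad\theta_0=(u_0,N),\quad\gamma=1.
\]
Then $\Phi(\ell_k(\theta))=BA^{k^d}$ with $A=e^s$ and $B=e^u$.
\end{itemize}
Implied constants may depend on $\cQ$ and on $d_0$ or $d,u_0$, but not on $N$. For $\theta\in U(2)$, write $\lambda_k=\log\Phi(\ell_k(\theta))$ for $k\in\N$, and put $\lambda_0=0$.

\begin{lemma}\label{Lemma-lambda}
If $N$ is sufficiently large, then for all $\theta\in U(2)$ and $k\in\N$, we have
\[
\lambda_k\geq\frac N2\max(k,t_k),\qquad\lambda_k-\lambda_{k-1}\geq12\log\lambda_k.
\]
\end{lemma}

\begin{proof}
For $c>1$, we have $k^c-(k-1)^c\geq k^{c-1}$ and $\log k\leq k^{c-1}/(c-1)$. In the first case, $\lambda_k=e^uk^s$, where $u\geq N-2\gamma$ and $s\geq1+2\gamma$. Hence
\[
\lambda_k-\lambda_{k-1}\geq e^uk^{s-1},\qquad\log\lambda_k\leq\Bigl(u+\frac{s}{s-1}\Bigr)k^{s-1}.
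\]
In the second case, $\lambda_k=u+sk^d\in[Nk^d/2,\,2Nk^d]$. Hence
\[
\lambda_k-\lambda_{k-1}\geq\frac N2k^{d-1},\qquad\log\lambda_k\leq\Bigl(\log 2N+\frac{d}{d-1}\Bigr)k^{d-1}.
\]
In both cases, the assertions follow for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-main2}]
Let $\Psi$ be the inverse function of $\Phi$. In both cases,
\begin{equation}\label{Inequality-Psi}
\frac{1}{x\log x}\leq\Psi'(x)\leq\frac1x\qquad(x\geq3).
\end{equation}
Consider the intervals $J=\Psi([q,q'))$, where $q\geq3$ and $q'$ are consecutive elements of $\cQ$ with $q'-q\leq(\log q)^5$. Let $\cJ_k$ consist of those which meet $\ell_k(U(2))$. Let $y_J$ be the midpoint of $\Psi([q,q+1))$, and let $\delta_J$ be one fifth of the length of this interval. Then every $\theta\in Z$ satisfies $\lfloor\Phi(\ell_k(\theta))\rfloor\in\cQ$ for all $k\in\N$.

Suppose that $\theta\in U(2)$ and $\ell_k(\theta)\in J\in\cJ_k$. Then $q\leq e^{\lambda_k}<q+(\log q)^5$, and \eqref{Inequality-Psi} gives
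\begin{equation}\label{Inequality-blocks}
|J|\ll\lambda_k^5e^{-\lambda_k},\qquad\delta_J\gg\lambda_k^{-1}e^{-\lambda_k}.
\end{equation}

Let us verify (A). For finite $l>k$, take $v=(t_l,-1)/(t_l-t_k)$. For $l=\infty$, take $v=(1,0)$ in the first case and $v=(0,1/t_k)$ in the second. Then $\ell_k(v)=1$ and $\ell_l(v)=0$. For finite $l$, we have $t_l-t_k\geq1/(2k)$, and for $1\leq j<k$,
\[
0\leq\ell_j(v)=\frac{t_l-t_j}{t_l-t_k}\leq\frac{t_l}{t_l-t_k}\leq1+2kt_k.
\]
By Lemma~\ref{Lemma-lambda}, $\|v\|$ and $|\ell_j(v)|$ are therefore $O(\lambda_k^2)$, and this is also true for $l=\infty$. By \eqref{Inequality-blocks} at the levels $k$ and $j$, the quantities $|J|\,\|v\|$ and $|J|\,|\ell_j(v)|/\delta_{J'}$ in (A) are both
\[
\ll\lambda_k^8e^{\lambda_{k-1}-\lambda_k}\leq\lambda_k^{-4}\ll(Nk)^{-4}.
\]
Hence (A) holds with $\eta_{j,k}\ll(Nk)^{-4}$, and $\eta\ll N^{-4}$.

We next estimate $\mu_k$. Suppose that $\theta\in U(2)$ and $\ell_k(\theta)\notin D_k$. Put $x=\Phi(\ell_k(\theta))$, so that $x\geq e^{Nk/2}$. By Lemma~\ref{Lemma-Bertrand}, the largest element of $\cQ$ not exceeding $x$ is at least $x/2$. Thus $g(x)>(\log(x/2))^5$. By \eqref{Inequality-Psi} and \eqref{Condition-gaps}, the image under $\Psi$ of the set of such $x$ in $[X/2,X]$ has measure at most
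\[
\frac2X\,E\bigl(X,(\log(X/4))^5\bigr)\ll(\log X)^{-3}.
\]
Summing over $X=2^ie^{Nk/2}$ $(i\in\N)$, we obtain $|\ell_k(U(2))\setminus D_k|\ll(Nk)^{-2}$. Integrating first in $u$, we deduce that $\mu_k\ll(Nk)^{-2}$.

Consequently, $\Delta\ll N^{-2}$. The ball $U(1)$ is a square, and the interval $\ell_\infty(U(1))$ does not depend on $N$. By Proposition~\ref{Proposition-key}, $\ell_\infty(Z)$ covers this interval up to a set of measure $O(N^{-2})$. Letting $N\to\infty$, we obtain \eqref{main2-d} for almost every $d\in[d_0-\gamma,d_0+\gamma]$, and \eqref{main2-B} for almost every $B\in[e^{u_0-1},e^{u_0+1}]$. Since $d_0>1$ and $u_0\in\R$ are arbitrary, the theorem follows.
\end{proof}

\section{Further discussions}\label{Section-Further}

\subsection{Optimality in Cram\'er's model}
Let $\cP^*$ be the random set which contains each integer $n\geq3$ independently with probability $1/\log n$. Cram\'er \cite{Cramer} showed that almost surely the gap after $q\in\cP^*$ is $O((\log q)^2)$. Thus $\cP^*$ almost surely has few long gaps, and then Theorem~\ref{Theorem-main1} holds for it. The following proposition gives the converse announced in Remark~\ref{Remark-optimal}.

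\begin{proposition}\label{Proposition-model}
Let $(G_k)_{k\in\N}$ be a sequence of positive real numbers with $\liminf_{k\to\infty}G_k/G_{k-1}>1$, and define $\tau$ by \eqref{Definition-tau}. Let $m\geq0$ be an integer with $(m+1)\tau<1$. Then almost surely there is no $P\in\R[t]$ of degree at most $m$ such that $\lfloor P(k)G_k\rfloor\in\cP^*$ for all sufficiently large $k$.
\end{proposition}

In particular, no polynomial works if $\tau=0$. If $G_k=(k!)^\epsilon$, then the degree must be at least $1/\epsilon-1$.

\begin{proof}
Such a polynomial must have a positive leading coefficient. For $N\in\N$, let $\mathcal F_N$ be the set of polynomials of degree at most $m$ whose coefficients lie in $[-N,N]$ and whose leading coefficient is at least $1/N$. Write $n_k=\lfloor P(k)G_k\rfloor$. By countable subadditivity, it suffices to fix $N$ and a large $k_1$, and to show that almost surely no $P\in\mathcal F_N$ satisfies $n_k\in\cP^*$ for all $k\geq k_1$.

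Uniformly for $P\in\mathcal F_N$, we have $P(k)/P(k-1)\to1$, and $P(k)\geq1/(2N)$ for large $k$. Hence, if $k_1$ is large, there is $\kappa>0$ independent of $P$ such that the integers $n_k$ $(k\geq k_1)$ are distinct, are at least $3$, and satisfy $\log n_k\geq\kappa k$.

Let $K>k_1$. The tuple $(n_k)_{k_1\leq k\leq K}$ is determined by the position of $P$ with respect to the hyperplanes $P(k)G_k=n$, where $k_1\leq k\leq K$ and $1\leq n\leq(m+1)NK^mG_K$. An arrangement of $H$ hyperplanes in $\R^{m+1}$ has $O(H^{m+1})$ faces. Therefore, only $O((K^{m+1}G_K)^{m+1})$ tuples occur. Each of them has all its entries in $\cP^*$ with probability at most $\prod_{k=k_1}^K(\kappa k)^{-1}$. The probability that this happens for some tuple is thus at most
\[
\exp\bigl((m+1)\log G_K-K\log K+O(K)\bigr).
\]
Since $(m+1)\tau<1$, this tends to $0$ along a sequence of $K$.
\end{proof}

\subsection{Exponents greater than $2$}
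For $d>2$, the exceptional set is smaller than the set of all candidates, and no auxiliary constant is needed.

\begin{proposition}\label{Proposition-d>2}
For every $d>2$, there exists $A>1$ such that $\lfloor A^{k^d}\rfloor$ is a PRF.
\end{proposition}

\begin{proof}
Let $N$ be a large integer. The implied constants depend only on $d$. Put $c=c_k=(1+1/k)^d\leq2^d$ and $M_k=k^d\log 3N$. At step $k$, we call a prime $q$ a \textit{child} of an integer $n$ if $n^c\leq q$ and $q+1<(n+1)^c$. Distinct integers have no common child. Let $\mathcal A_1=\cP\cap[N,2N]$, and let $\mathcal A_{k+1}$ be the set of children of the elements of $\mathcal A_k$. Then $\mathcal A_k\subseteq[N^{k^d},(3N)^{k^d}]$.

It suffices to show that $\sigma_k=\sum_{p\in\mathcal A_k}1/p$ is positive for all $k$. Indeed, K\H{o}nig's lemma then gives primes $p_k\in\mathcal A_k$ such that $p_{k+1}$ is a child of $p_k$. Each of the intervals $[p_k^{1/k^d},(p_k+1)^{1/k^d})$ contains the closure of the next one. Hence they have a common point $A$, and $\lfloor A^{k^d}\rfloor=p_k$.

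Cover $[N^{k^d},(3N)^{k^d}]$ by $O(M_k)$ intervals $[Y,2Y)$ with $Y=2^iN^{k^d}$. For each of them, put $h=Y^{c-1}/3\geq N^{k^{d-1}}/3>1$. For $n\in[Y,2Y)$, we have $(n+1)^c\geq n^c+3h$. We call $n$ \textit{good} if $\vartheta(x+h)-\vartheta(x)\geq h/2$ for some $x\in[n^c,n^c+h]$. In that case, all primes in $(x,x+h]$ are children of $n$, and the sum of their reciprocals is $\gg1/(nM_k)$.

The intervals $[n^c,n^c+h]$ are disjoint and lie in $[Y^c,(3Y)^c]$. By Theorem~\ref{Theorem-Selberg}, only $O(Y^cM_k^2/h^2)$ integers in $[Y,2Y)$ are not good. The sum of their reciprocals is $O(M_k^2N^{-k^{d-1}})$. Therefore, for some $C=C(d)\geq1$,
\[
\sigma_{k+1}\geq\frac{\sigma_k-CM_k^3N^{-k^{d-1}}}{CM_k}.
\]
The prime number theorem gives $\sigma_1\geq(2CM_1)^{-1}$. Since $d>2$, we may take $N$ so large that $N^{k^{d-1}}\geq(2CM_k)^{k+3}$ for all $k\in\N$. By induction, we then have $\sigma_k\geq(2CM_k)^{-k}>0$ for all $k\in\N$.
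\end{proof}

For $d=2$, the last condition on $N$ fails for large $k$, however $N$ is chosen. This is why Theorem~\ref{Theorem-main2} needs the factor $B$ in Elsholtz's case.

\end{document}
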